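\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}

\newcommand*{\C}{\mathcal{C}}
\newcommand*{\D}{\mathcal{D}}
\newcommand*{\F}{\mathcal{F}}
\newcommand*{\HH}{\mathcal{H}}
\newcommand*{\Poly}{\mathcal{O}}
\newcommand*{\cotens}{\mathbin{\Box}}

\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Bim}{Bim}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\id}{id}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\begin{document}

\title{Subfactors as fixed points of compact quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which finite index subfactors of the hyperfinite $\mathrm{II}_1$ factor arise from compact quantum groups by the fixed point construction of Wassermann and Banica. The only requirement is that the bimodule category of the subfactor has a module category of finite rank. In particular, one obtains all subfactors of finite depth and all commuting square subfactors, and for these the quantum group can be chosen of Kac type precisely if the index is an integer.

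We also show that every subfactor planar algebra inside the planar algebra of a finite bipartite graph is the fixed point algebra of a compact quantum group.
\end{abstract}

\maketitle

\section{Introduction}

If a compact group $G$ acts minimally on a factor $P$, and also on an inclusion $B_0 \subset B_1$ of finite dimensional $C^*$-algebras, then one can form the inclusion
$$
(P \otimes B_0)^G \subset (P \otimes B_1)^G.
$$
This source of subfactors goes back to Wassermann \cite{Wassermann}. Banica \cite{BanicaKac} extended it to compact quantum groups of Kac type. The resulting \emph{fixed point subfactors} include those attached to finite groups and their subgroups, to finite dimensional Kac algebras, to actions of finitely generated groups, and to representations of compact groups. The definition makes sense for an arbitrary compact quantum group.

One would like to know which subfactors are of this form. The existing answers concern the case $B_0 = \mathbb{C}$. The corresponding standard invariants are described in work of Banica \cite{BanicaRep}, \cite{BanicaGraphs} and Tarrago-Wahl \cite{TW}, and a subfactor built from a commuting square with $\mathbb{C}$ in its lower left corner is a fixed point subfactor by \cite{BanicaSquares}. For general $B_0$ it is known that the index is an integer in the setting of \cite{BanicaKac}, and the planar algebra is studied in \cite{BanicaFixed}. These results leave the range of the construction open, even among finite depth subfactors of integer index. General subfactors of finite depth have been described by quantum groupoids instead, see Nikshych-Vainerman \cite{NV}.

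In this paper we solve the problem for subfactors $N \subset M$ of the hyperfinite $\mathrm{II}_1$ factor. We prove that $N \subset M$ is a fixed point subfactor if and only if the tensor category generated by the $N$-bimodule $M$ has a module category with finitely many simple objects. We also characterise the subfactors which come from actions on $\mathrm{II}_1$ factors, as in Banica's original setting. It follows that every finite depth subfactor and every commuting square subfactor is a fixed point subfactor of a compact matrix quantum group, which can be taken of Kac type exactly when the index is an integer. The first assertion applies for instance to the Haagerup subfactor \cite{AH}. Since the quantum group is manufactured from the subfactor, this does not give a new proof of the existence of the latter.

The bimodule category of $N \subset M$ rarely has a fibre functor. We therefore choose a further subfactor $L \subset N$, in free position with respect to $N \subset M$, and construct a fibre functor for $L \subset M$. The point is that two tensor categories acting on the same linear category always generate an action of their free product, whether or not their Perron-Frobenius data agree. Free composition of subfactors is due to Bisch-Jones \cite{BJ}, and the existence of free positions in the hyperfinite factor is a theorem of Vaes \cite{Vaes}. The closest precursor of our quantum groups is Banica's work on Fuss-Catalan algebras \cite{BanicaFC}, which treats the free composition of two Temperley-Lieb categories. Free composition is also related to free wreath products in \cite{TW}.

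The text is arranged as follows. Section \ref{secprelim} recalls what we need about bimodules and minimal actions. In section \ref{secfree} we give a concrete description of free products of $C^*$-$2$-categories. This is used in section \ref{secqg} to attach a compact quantum group to any module category of finite rank. Section \ref{secmain} contains the characterisation of fixed point subfactors, see Theorem \ref{main} and Theorem \ref{kac}. In section \ref{secfinite} we show that a finite depth subfactor of non-integer index can only come from a quantum group whose Hopf algebra is not stably finite. Section \ref{secexamples} is devoted to examples. Apart from finite depth subfactors, commuting squares and graph planar algebras, we discuss an amenable subfactor of index $16$ which is not a fixed point subfactor, and we show that hyperfiniteness cannot be omitted.

Throughout, $R$ is the hyperfinite $\mathrm{II}_1$ factor and $\tau$ denotes the trace of a $\mathrm{II}_1$ factor. Inclusions are unital, and inner products are linear in the second variable. We write $\Hilb$ for the category of finite dimensional Hilbert spaces.

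\section{Preliminaries} \label{secprelim}

This section fixes our conventions. Background on subfactors can be found in \cite{JS}, and on quantum groups and $C^*$-tensor categories in \cite{NT}, \cite{LR}.

We treat $C^*$-$2$-categories as strict, and we write the composition of $1$-morphisms as a tensor product from left to right. Unless stated otherwise they are closed under finite direct sums and subobjects. If $\D$ is rigid and its identity $1$-morphisms are simple, then every $1$-morphism $X$ is a finite sum of simple ones and has an intrinsic dimension $d(X)$, which is additive and multiplicative. Subcategories are full, and closed under isomorphisms, tensor products, duals, sums and subobjects. A \emph{fibre functor} is a unitary tensor functor to $\Hilb$.

Let $A$ and $B$ both be $\mathrm{II}_1$ factors, or both be finite dimensional $C^*$-algebras. An \emph{$A$-$B$-bimodule} is a right Hilbert $B$-module with a normal unital left action of $A$ by adjointable operators, finitely generated on either side. For factors these are the spaces of bounded vectors in the usual bimodules of finite index. Bimodules form a rigid $C^*$-$2$-category, and we write $\Bim(A)$ for the category of $A$-$A$-bimodules. For a $\mathrm{II}_1$ factor $N$ and $X \in \Bim(N)$, the left and right von Neumann dimensions satisfy
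\begin{equation} \label{dimineq}
d(X) \leq (\dim_l(X) \dim_r(X))^{1/2}.
\end{equation}

If $N \subset M$ is an inclusion of $\mathrm{II}_1$ factors of finite index, then $M$ is an object of $\Bim(N)$ with the inner product $E_N(a^*b)$. We denote by $\C(N \subset M)$ the subcategory which it generates. The subfactor has \emph{finite depth} if this category has finitely many simple objects, and it is \emph{extremal} if $d({}_N M_N) = [M:N]$.

Let $B = \bigoplus_{v \in V} M_{n_v}(\mathbb{C})$, and choose a minimal projection $e_v$ in each block. The \emph{multiplicity matrix} of $Y \in \Bim(B)$ is $[Y] = (\dim(e_v Y e_w))_{v,w \in V}$. In terms of the dimension vector $n = (n_v)$ we have
\begin{equation} \label{dimformula}
\dim(B) = n^t n, \qquad \dim(Y) = n^t [Y] n.
\end{equation}
The $C^*$-tensor category $\Bim(B)$ is equivalent to the category of finite dimensional $V \times V$-graded Hilbert spaces. In particular it does not depend on $n$.

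\begin{definition}
Let $\C$ be a rigid $C^*$-tensor category with simple unit. A finite module for $\C$ is a unitary tensor functor $\Phi: \C \rightarrow \Bim(B)$, where $B$ is a nonzero finite dimensional $C^*$-algebra.
\end{definition}

Finite modules correspond to nonzero semisimple module $C^*$-categories with finitely many simple objects, see \cite{DY}. The following estimate is well known.

\begin{lemma} \label{norm}
If $\Phi$ is a finite module for $\C$ then $\|[\Phi(X)]\| \leq d(X)$ for all $X \in \C$. Equality holds if $\C$ has only finitely many simple objects.
\end{lemma}

\begin{proof}
Regard $\Phi(X)$ as a graded Hilbert space $(K_{vw})$. The image of a standard solution of the conjugate equations for $X$ consists of solutions $(r_{vw}, \overline{r}_{vw})$ of the conjugate equations for the Hilbert spaces $K_{vw}$, and
$$
\sum_v \|r_{vw}\|^2 = d(X) = \sum_w \|\overline{r}_{vw}\|^2.
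$$
Since $\dim(K_{vw}) \leq \|r_{vw}\| \|\overline{r}_{vw}\|$, the estimate follows from the Cauchy-Schwarz inequality. If there are finitely many simple objects $Y$, then $\rho = \sum_Y d(Y) [\Phi(Y)]$ is a nonzero matrix with $[\Phi(X)] \rho = d(X) \rho$.
\end{proof}

For a compact quantum group $G$ we write $\Poly(G)$ for its Hopf $*$-algebra and $h$ for the Haar state. We let $\Rep(G)$ be the category of finite dimensional Hilbert spaces $H$ with a left coaction $\delta(\xi) = \xi_{(-1)} \otimes \xi_{(0)}$ of $\Poly(G)$ such that $\xi_{(-1)}^* \eta_{(-1)} \langle \xi_{(0)}, \eta_{(0)} \rangle = \langle \xi, \eta \rangle 1$. One has $\dim(H) \leq d(H)$, and $G$ is of \emph{Kac type} iff equality holds for all $H$. By Woronowicz's theorem \cite{Woronowicz}, a rigid $C^*$-tensor category with simple unit and a fibre functor is equivalent to $\Rep(G)$ with its forgetful functor, for some $G$. If the category is finitely generated then $G$ is a compact matrix quantum group. An action of $G$ on a finite dimensional $C^*$-algebra $B$ is a counital coaction $\beta: B \rightarrow \Poly(G) \otimes B$ which is a unital $*$-homomorphism. Averaging with $h$ yields a faithful invariant state $\psi$, and $B$ becomes an object of $\Rep(G)$ with the inner product $\psi(a^*b)$.

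A \emph{Q-system} is an algebra object such that the adjoint of the multiplication is a bimodule map and a multiple of an isometry. We use the following standard facts, see \cite{NY}, \cite{CHJP}.
\begin{itemize}
\item[(Q1)] A Q-system in $\Hilb$ is a finite dimensional $C^*$-algebra, with inner product $\psi(a^*b)$ for a faithful positive functional $\psi$. For a Q-system in $\Rep(G)$, the comodule structure is an action on this $C^*$-algebra.
\item[(Q2)] If $L \subset N$ is a subfactor of finite index then $N$ is a Q-system in $\Bim(L)$. Its right modules, left modules and bimodules identify with $L$-$N$-, $N$-$L$- and $N$-$N$-bimodules, compatibly with relative tensor products. The same holds for a Q-system $B$ in $\Hilb = \Bim(\mathbb{C})$.
\item[(Q3)] A unitary tensor functor maps Q-systems to Q-systems and extends to a unitary $2$-functor on their bimodules. The extension is fully faithful if the original functor is.
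\item[(Q4)] If $\D$ is rigid with simple identities and $\iota \in \D(0,1)$ is nonzero, then $\iota \otimes \overline{\iota}$ is a Q-system. Moreover $X \mapsto \iota \otimes X \otimes \overline{\iota}$ is a unitary tensor equivalence between $\D(1,1)$ and the bimodules over this Q-system in $\D(0,0)$.
\end{itemize}

Now let $\alpha: P \rightarrow P \,\overline{\otimes}\, L^\infty(G)$ be an action of $G$ on a von Neumann algebra. For $H \in \Rep(G)$ put
$$
P \cotens H = \{x \in P \otimes H \mid (\alpha \otimes \id)(x) = (\id \otimes \delta)(x) \}.
$$
We view the elements of this space as column vectors over $P$, so that $x^* y$ is an inner product with values in the fixed point algebra $P^G$. The assignment $H \mapsto P \cotens H$, together with the maps $x \otimes y \mapsto x_{12} y_{13}$, is the \emph{spectral functor} of the action. As in \cite{ILP}, the action is \emph{minimal} if $(P^G)' \cap P = \mathbb{C}$ and $P \cotens H \neq 0$ for all $H \neq 0$. The next result is known, compare \cite{ILP}, \cite{Neshveyev}. We include an argument adapted to our conventions.

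\begin{prop} \label{minimal}
Let $G$ be a compact quantum group and let $L$ be a $\mathrm{II}_1$ factor.
\begin{itemize}
\item[a)] The spectral functor of a minimal action with $P^G = L$ is a fully faithful unitary tensor functor $\Rep(G) \rightarrow \Bim(L)$.
\item[b)] Up to unitary monoidal isomorphism, every fully faithful unitary tensor functor $\Rep(G) \rightarrow \Bim(L)$ arises in this way.
\item[c)] In this situation $P$ is of type $\mathrm{II}_1$ iff $\dim_l(P \cotens H) = \dim_r(P \cotens H) = \dim(H)$ for all $H \in \Rep(G)$, and then $G$ is of Kac type.
\end{itemize}
\end{prop}

\begin{proof}
a) The range projection of $P \cotens H$ in $P \otimes B(H)$ commutes with $L$, so it belongs to $1 \otimes B(H)$. It projects onto the span of the slices of $P \cotens H$, which is a subcomodule. Considering first irreducible $H$, we see that this projection is $1$. Hence there are $x_k \in P \cotens H$ with $\sum_k x_k x_k^* = 1$. It follows that the isometries $x \otimes y \mapsto x_{12} y_{13}$ are onto. It also follows that a bimodule map $T: P \cotens H \rightarrow P \cotens K$ is multiplication by $\sum_k T(x_k) x_k^* \in P \otimes B(H,K)$. This element commutes with $L$, so it has the form $1 \otimes t$, and taking slices shows that $t$ is an intertwiner. Finally, $P \cotens H$ is dualisable because $H$ is, and so it has finite index. In particular, finitely many $x_k$ suffice.

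b) By the main theorem of \cite{Neshveyev}, the given functor is the spectral functor of an action on a $C^*$-algebra with fixed point algebra $L$. Let $E = (\id \otimes h)\alpha$, and let $P$ be the von Neumann algebra generated in the GNS-representation of the invariant state $\varphi = \tau E$. The action extends to $P$. The spaces $P \cotens H$ do not grow in this process, since they are finitely generated projective over $L$. The algebra $L' \cap P$ is globally invariant, and its spectral subspaces consist of $L$-central vectors in the bimodules $P \cotens H$. By full faithfulness there are none if $H$ is irreducible and nontrivial. Thus $L' \cap P = \mathbb{C}$.

c) If $P$ is finite then $\dim_r(P \cotens H) = \sum_k \tau(x_k^* x_k) = \dim(H)$, and passing to the dual of $H$ gives the left dimension. By \eqref{dimineq} these equalities force $d(H) \leq \dim(H)$, so they imply that $G$ is of Kac type.

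Conversely, assume that they hold. Let $H$ be irreducible, and let $x, y \in P \cotens H$ have entries $a_i$ and $b_i$ in an orthonormal basis. The orthogonality relations give
$$
\varphi(a_i^* b_j) = \frac{\delta_{ij}}{\dim(H)} \, \tau(x^* y), \qquad \varphi(b_j a_i^*) = \frac{\delta_{ij}}{\dim(H)} \, (\varphi \otimes \Tr)(y x^*).
$$
The elements $y x^*$ span the $\mathrm{II}_1$ factor of right $L$-linear operators on $P \cotens H$, which contains $L$ irreducibly. On this factor $\varphi \otimes \Tr$ is normal and $L$-central, and hence a trace. Its total mass is $\dim(H)$, which is also the total mass of the trace $y x^* \mapsto \tau(x^* y)$. We conclude that $\varphi(a_i^* b_j) = \varphi(b_j a_i^*)$. Both sides vanish for entries belonging to inequivalent representations, so $\varphi$ is a trace.
\end{proof}

If $G$ acts on a finite dimensional $C^*$-algebra $B$, then $P \cotens B$ is a von Neumann subalgebra of $P \otimes B$. For a compact group it is the fixed point algebra of the diagonal action.

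\begin{definition} \label{deffixed}
An inclusion of $\mathrm{II}_1$ factors is a fixed point subfactor if it is isomorphic to $P \cotens B_0 \subset P \cotens B_1$, where a compact quantum group $G$ acts minimally on the factor $P$, and acts on the finite dimensional $C^*$-algebra $B_1$ leaving the subalgebra $B_0$ invariant.
\end{definition}

The setting of \cite{BanicaKac} is the one in which $P$ is of type $\mathrm{II}_1$.

\section{Free products} \label{secfree}

Free products of planar algebras and of $C^*$-tensor categories are well known, see \cite{BJ}, \cite{TW}, \cite{GJR}. We need their universal property in the presence of several objects, and we derive it here from scratch.

Let $\D_1, \D_2$ be rigid $C^*$-$2$-categories with the same objects and with simple identities. A \emph{letter of colour $i$} is a $1$-morphism of $\D_i$. A \emph{word} is a finite composable sequence of letters, and there is one empty word for each object. In each $\D_i$ we choose representatives for the classes of simple $1$-morphisms other than the identities. A word is \emph{reduced} if it consists of such representatives and the colours alternate. A reduced word is \emph{$i$-short} if it is empty or a single letter of colour $i$. Given $i$, every reduced word factors uniquely as $zs$, where $z$ is $i$-short and $s$ does not begin with colour $i$.

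Let $\Psi_i: \D_i \rightarrow \HH$ be unitary $2$-functors into a $C^*$-$2$-category, which agree on objects and do not send any identity to zero. For a word $w$ let $\Psi(w)$ be the tensor product of the images of its letters. By rigidity, $\Psi(w) \neq 0$ if the letters of $w$ are nonzero. In particular the $\Psi_i$ are faithful.

If all letters of the words $a, b$ have colour $i$, then $\Psi_i$ and its coherence isomorphisms embed the $2$-morphisms of $\D_i$ between the corresponding tensor products into $\Hom(\Psi(a), \Psi(b))$. We denote the image by $E_i(a,b)$. These embeddings respect composition, adjoints and concatenation. A morphism
$$
1_u \otimes f \otimes 1_v: \Psi(uav) \rightarrow \Psi(ubv), \qquad f \in E_i(a,b),
$$
will be called an \emph{elementary morphism} from $uav$ to $ubv$. Let $\F(w,w')$ be the linear span of all composites of elementary morphisms leading from the word $w$ to the word $w'$. These spaces are closed under composition, adjoints and tensor products.

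\begin{prop} \label{freeproduct}
With the above notation the following holds.
\begin{itemize}
\item[a)] We have $\F(r,r') = \delta_{rr'} \mathbb{C} 1$ for reduced words $r, r'$, and every word is a finite direct sum of reduced words with respect to $\F$.
\item[b)] We have $\F(a,b) = E_i(a,b)$ for words $a,b$ of colour $i$.
\item[c)] For any two choices of $(\HH, \Psi_1, \Psi_2)$ there are linear bijections between the resulting spaces $\F(w,w')$ which preserve elementary morphisms, composition, adjoints and tensor products.
\end{itemize}
\end{prop}

\begin{proof}
For reduced $r$ we define subspaces $T(r,w) \subset \F(r,w)$ by induction on the length of $w$. If $w$ is empty then $T(r,w) = \delta_{rw} \mathbb{C} 1$. If $w = av$ for a letter $a$ of colour $i$, factor $r = zs$ as above and put
\begin{equation} \label{recursion}
T(zs, av) = \sum_y \, (1_a \otimes T(ys, v)) \circ (E_i(z, ay) \otimes 1_s).
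\end{equation}
Here $y$ runs over the $i$-short words for which the expression makes sense, and linear spans are understood.

We claim first that
\begin{equation} \label{orthogonal}
T(r',w)^* T(r,w) \subset \delta_{rr'} \mathbb{C} 1, \qquad \sum_r \sum_t t t^* = 1_w,
\end{equation}
where $t$ runs over an orthonormal basis of $T(r,w)$ for the inner product given by the first relation, and the sum is finite. Assume this for $v$. Then $T(y's',v)^* T(ys,v)$ vanishes unless $y = y'$ and $s = s'$, in which case it consists of scalars. Moreover $E_i(z',ay)^* E_i(z,ay) \subset E_i(z,z') = \delta_{zz'} \mathbb{C} 1$. This gives the first relation for $av$. The second one follows by decomposing $v$ into reduced words $ys$, and then $ay$ into simple $1$-morphisms of $\D_i$. The argument shows in addition that
\begin{equation} \label{dimT}
\dim T(zs,av) = \sum_y \dim E_i(z,ay) \dim T(ys,v).
\end{equation}

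Next, formula \eqref{recursion} remains valid if $a$ is any word of colour $i$. This is clear if $a$ is empty. For $a = a_1 a'$ with a letter $a_1$ it follows by induction from
$$
E_i(z, a_1 a' y) = \sum_x \, (1_{a_1} \otimes E_i(x, a'y)) \circ E_i(z, a_1 x),
$$
where $x$ runs over the $i$-short words.

We deduce that an elementary morphism $1_u \otimes f \otimes 1_v$ maps $T(r,uav)$ into $T(r,ubv)$. If $u$ is empty, this follows from the extended form of \eqref{recursion} and the identity
$$
(f \otimes 1_v)(1_a \otimes t)(g \otimes 1_s) = (1_b \otimes t)\big(((f \otimes 1_y) g) \otimes 1_s\big)
$$
for $t \in T(ys,v)$ and $g \in E_i(z,ay)$. The general case follows from \eqref{recursion} by induction on the length of $u$.

Writing $\phi \in \F(w,w')$ as $\sum_{r,t} (\phi t) t^*$ we now obtain
\begin{equation} \label{homspace}
\F(w,w') = \bigoplus_r T(r,w') T(r,w)^* \cong \bigoplus_r T(r,w') \otimes \overline{T(r,w)}.
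\end{equation}
If $w$ is reduced then \eqref{recursion} gives $T(r,w) = \delta_{rw} \mathbb{C} 1$. Together with \eqref{orthogonal} and \eqref{homspace} this proves a). If $a$ has colour $i$, then \eqref{recursion} with $v$ empty shows that $T(r,a) = E_i(r,a)$ for $i$-short $r$, and $T(r,a) = 0$ otherwise. This proves b).

By \eqref{dimT} and \eqref{homspace}, the dimension of $\F(w,w')$ is finite and depends only on $\D_1$ and $\D_2$. Given two choices with targets $\HH$ and $\HH'$, consider the corresponding $2$-functors into $\HH \times \HH'$. The two projections are surjective on the spaces $\F(w,w')$, and hence bijective. This yields c).
\end{proof}

We write $\D_1 * \D_2$ for the completion of the $2$-category of words, with $2$-morphism spaces $\F(w,w')$, under direct sums and subobjects. It is rigid because every letter has a dual, its identities are simple, and it contains $\D_1$ and $\D_2$ as full sub-$2$-categories. By part c), any pair $\Psi_1, \Psi_2$ as above extends to a unitary $2$-functor $\Psi: \D_1 * \D_2 \rightarrow \HH$.

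\begin{lemma} \label{full}
Assume that $\Psi$ maps identities to simple $1$-morphisms, and that $\Hom(1, \Psi(r)) = 0$ for every nonempty reduced word $r$ from an object to itself. Then $\Psi$ is fully faithful.
\end{lemma}

\begin{proof}
It suffices to show that $\Hom(\Psi(r), \Psi(r')) \cong \Hom(1, \Psi(\overline{r} r'))$ has dimension $\delta_{rr'}$ for parallel reduced words $r, r'$. This is immediate from the assumptions unless $r = xs$ and $r' = x's'$ begin with letters of the same colour. In that case $\overline{x} \otimes x'$ is the sum of $\delta_{xx'}$ copies of the identity and of other simple $1$-morphisms $y$ of this colour. The words $\overline{s} y s'$ are reduced and nonempty, so they do not contribute. Hence the dimension is $\delta_{xx'} \dim \Hom(\Psi(s), \Psi(s'))$, and we conclude by induction.
\end{proof}

\section{Quantum groups from finite modules} \label{secqg}

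In this section we show that every finite module can be made equivariant in such a way that it becomes fully faithful. Fix $B = \bigoplus_{v \in V} M_{n_v}(\mathbb{C})$ and put $m = \dim(B)$. We begin with the known fact that $B$ is a cocycle twist of $\mathbb{C}^m$, compare \cite{BEHY}.

\begin{lemma} \label{twist}
There is a fibre functor on $\Rep(S_m)$ which maps the Q-system $\mathbb{C}^m$ to the $C^*$-algebra $B$.
\end{lemma}

\begin{proof}
Let $A_v = (\mathbb{Z}/n_v\mathbb{Z})^2$. The group $A = \prod_v A_v$ acts by translations on the disjoint union of the sets $A_v$, and this gives an embedding $A \subset S_m$. Every representation of $S_m$ is therefore graded by $\hat{A} = \prod_v \hat{A}_v$. Consider the bicharacter $\sigma = \prod_v \sigma_v$ of $\hat{A}$, where $\sigma_v((j,k),(j',k')) = \exp(2 \pi i k j'/n_v)$. We equip the forgetful functor with the tensor structure $\xi \otimes \eta \mapsto \sigma(\deg \xi, \deg \eta) \, \xi \otimes \eta$. It maps $\mathbb{C}^m = \bigoplus_v \mathbb{C}[\hat{A}_v]$ to the sum of the twisted group algebras $\mathbb{C}_{\sigma_v}[\hat{A}_v] \cong M_{n_v}(\mathbb{C})$.
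\end{proof}

Let $\D_1$ be the $2$-category of bimodules in $\Rep(S_m)$ over the Q-systems $\mathbb{C}$ and $\mathbb{C}^m$, which we label by $0$ and $1$. Its identities are simple because $S_m$ acts transitively. It is generated by $\iota \in \D_1(0,1)$, the algebra $\mathbb{C}^m$ viewed as a right module over itself. By Lemma \ref{twist} and (Q3) we obtain a unitary $2$-functor $\Psi_1$ from $\D_1$ to the bimodules over $\mathbb{C}$ and $B$, such that $\Psi_1(\iota) = {}_{\mathbb{C}} B_B$.

\begin{theorem} \label{envelope}
Let $\C$ be a finitely generated rigid $C^*$-tensor category with simple unit, and let $\Phi: \C \rightarrow \Bim(B)$ be a finite module. Then there is a compact matrix quantum group $G$ acting ergodically on $B$ such that $\Phi$ lifts to a fully faithful unitary tensor functor from $\C$ to the category of $G$-equivariant $B$-bimodules.
\end{theorem}

\begin{proof}
Let $\D_2$ be the $2$-category with $\D_2(0,0) = \Hilb$ and $\D_2(1,1) = \C$, and without nonzero $1$-morphisms between $0$ and $1$. The functor $\Phi$ defines a unitary $2$-functor $\Psi_2$ on $\D_2$ which agrees with $\Psi_1$ on objects. We obtain $\D = \D_1 * \D_2$, together with a unitary $2$-functor $\Psi$ from $\D$ to the bimodules over $\mathbb{C}$ and $B$. Its restriction to $\D(0,0)$ is a fibre functor. Let $G$ be the corresponding compact quantum group, so that $\Rep(G) \simeq \D(0,0)$.

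Choose a self-dual generator $X$ of $\C$ which contains the unit. Every simple object of $\D(0,0)$ is contained in a tensor product of copies of $\iota$, $\overline{\iota}$ and $X$. Since $X$ and $\overline{\iota} \otimes \iota$ both contain the unit, it is contained in a tensor power of $\iota \otimes X \otimes \overline{\iota}$. Thus $G$ is a compact matrix quantum group.

The Q-system $\iota \otimes \overline{\iota}$ is mapped to $B$, so $G$ acts on $B$ by (Q1). This action is ergodic since $\iota$ remains simple in $\D$. By Proposition \ref{freeproduct} b) and (Q4), the functor $Y \mapsto \iota \otimes Y \otimes \overline{\iota}$ from $\C$ to equivariant $B$-bimodules is fully faithful. Finally, we have natural isomorphisms
$$
\Psi(\iota \otimes Y \otimes \overline{\iota}) \cong B \otimes_B \Phi(Y) \otimes_B B \cong \Phi(Y).
$$
The module structures and relative tensor products on the left are induced by the evaluation $\overline{\iota} \otimes \iota \rightarrow 1$, which $\Psi_1$ maps to the multiplication $B \otimes B \rightarrow B$. Hence our functor is a lift of $\Phi$.
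\end{proof}

Theorem \ref{envelope} applies in particular to every unitary fusion category, since such a category is a finite module over itself.

\section{Fixed point subfactors} \label{secmain}

We now come to our main results. The necessary condition is easy, and it does not require hyperfiniteness.

\begin{lemma} \label{necessary}
Let $N = P \cotens B_0 \subset M = P \cotens B_1$ be a fixed point subfactor. Then $L = P^G$ is a $\mathrm{II}_1$ factor of finite index in $M$. Moreover $\C(N \subset M)$ has a finite module $\Phi$ such that $[\Phi(M)]$ is the multiplicity matrix of $B_1$ as a $B_0$-bimodule.
\end{lemma}

\begin{proof}
By minimality $L$ is a factor, and it is finite since it embeds into $N$. If it were finite dimensional then $L' \cap P = \mathbb{C}$ would give $P = L$, which is absurd. According to Proposition \ref{minimal}, the spectral functor identifies $\Rep(G)$ with a subcategory of $\Bim(L)$ which contains $N$ and $M$. In particular $[M:L] < \infty$. We get a fibre functor $F$ on this subcategory, and the inclusion of algebras $F(N) \subset F(M)$ is isomorphic to $B_0 \subset B_1$.

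Since $M \otimes_N \cdots \otimes_N M$ is a quotient of $M \otimes_L \cdots \otimes_L M$, the restriction to $L$ of any $X \in \C(N \subset M)$ lies in the domain of $F$. By (Q2) and (Q3), the formula $\Phi(X) = F({}_L X_L)$ defines a unitary tensor functor to $\Bim(F(N))$.
\end{proof}

For the converse we use Theorem 5.1 in \cite{Vaes}. It implies that if $\C_1, \C_2 \subset \Bim(R)$ are subcategories with countably many simple objects, then they become \emph{free} after transporting $\C_1$ by a suitable automorphism of $R$. Freeness means that every nonempty tensor product of nontrivial irreducible bimodules, taken alternately from $\C_1$ and $\C_2$, is irreducible and nontrivial.

\begin{theorem} \label{main}
Let $N \subset M$ be an inclusion of hyperfinite $\mathrm{II}_1$ factors of finite index. Then $N \subset M$ is a fixed point subfactor if and only if $\C(N \subset M)$ has a finite module.

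More precisely, let $\Phi: \C(N \subset M) \rightarrow \Bim(B)$ be a finite module. Then in Definition \ref{deffixed} one can take a compact matrix quantum group $G$ and the algebras $B_0 = B$ and $B_1 = \Phi(M)$, in such a way that $B_1$ generates $\Rep(G)$ and $[N : P^G] = \dim(B)$.
\end{theorem}

\begin{proof}
In view of Lemma \ref{necessary} it suffices to prove the second assertion. Put $\C = \C(N \subset M)$, and let $\D = \D_1 * \D_2$, $\Psi$ and $G$ be as in the proof of Theorem \ref{envelope}. Our task is to realise $\D$ by bimodules.

Choose an outer action of $S_m$ on $R$. Its spectral functor is fully faithful, and it maps the Q-system $\mathbb{C}^m$ to the extension $R^{S_m} \subset R^{S_{m-1}}$, which has index $m$. Fix an isomorphism $R^{S_{m-1}} \cong N$, and let $L \subset N$ be the image of $R^{S_m}$. By (Q2) and (Q3) we obtain a fully faithful unitary $2$-functor $\Theta_1$ from $\D_1$ to the bimodules over $L$ and $N$, with $\Theta_1(\iota) = {}_L N_N$. Let $\C_1 \subset \Bim(N)$ be the image of $\D_1(1,1)$. By the theorem of Vaes we can choose the isomorphism $R^{S_{m-1}} \cong N$ such that $\C_1$ and $\C$ are free. The inclusion $\C \subset \Bim(N)$ defines a $2$-functor $\Theta_2$ on $\D_2$. Let $\Theta$ be the common extension of $\Theta_1$ and $\Theta_2$ to $\D$.

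Let us check that $\Theta$ satisfies the assumption of Lemma \ref{full}. In a reduced word the object $0$ can only occur at the two ends, because all its letters of colour $2$ lead from $1$ to $1$. For a nonempty reduced word from $1$ to $1$ the condition thus holds by freeness. For a single letter from $0$ to $0$ it holds because $\Theta_1$ is fully faithful. Any other nonempty reduced word from $0$ to $0$ has the form $y s z$, where $y, z$ are letters of colour $1$, and $s$ begins and ends with colour $2$. We have
$$
\Hom(1, \Theta(ysz)) \cong \Hom(\Theta(\overline{y} \otimes \overline{z}), \Theta(s)),
$$
and $\Theta(\overline{y} \otimes \overline{z})$ belongs to $\C_1$. For every irreducible $W \in \C_1$, trivial or not, freeness gives $\Hom(W, \Theta(s)) \cong \Hom(1, \overline{W} \otimes \Theta(s)) = 0$. Hence $\Theta$ is fully faithful.

In particular we have a fully faithful unitary tensor functor
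$$
\Rep(G) \simeq \D(0,0) \rightarrow \Bim(L).
$$
By Proposition \ref{minimal} it is the spectral functor of a minimal action of $G$ on a factor $P$ with $P^G = L$.

Consider the algebra objects $Q_0 = \iota \otimes \overline{\iota} \subset Q_1 = \iota \otimes M \otimes \overline{\iota}$ in $\D(0,0)$. Their products are induced by the evaluation $\overline{\iota} \otimes \iota \rightarrow 1$ and the multiplication of $M$. Under $\Theta$ they become the Q-systems ${}_L N_L \subset {}_L M_L$, so they are Q-systems themselves. Under $\Psi$ they become $B_0 = B \subset B_1 = \Phi(M)$. By (Q1) these are $C^*$-algebras with actions of $G$. The inclusion respects the involutions, because its adjoint is a $B_0$-bimodule map. We have seen in the proof of Theorem \ref{envelope} that $B_1$ generates $\Rep(G)$.

The identification of the spectral functor with $\Theta$ now yields an algebra isomorphism $P \cotens B_1 \rightarrow M$. It maps $P \cotens B_0$ onto $N$ and preserves the $L$-valued inner products. In both algebras, left multiplication by $a^*$ is the adjoint of left multiplication by $a$. Hence this map is a $*$-isomorphism.
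\end{proof}

Theorem \ref{main} allows us to choose the block sizes of $B$ at will. This settles the problem in Banica's original setting as well.

\begin{theorem} \label{kac}
For an inclusion $N \subset M$ of hyperfinite $\mathrm{II}_1$ factors of finite index the following are equivalent.
\begin{itemize}
\item[a)] It is a fixed point subfactor for an action on a $\mathrm{II}_1$ factor.
\item[b)] It is extremal, and it is a fixed point subfactor for a quantum group of Kac type.
\item[c)] The index $[M:N]$ is an integer, and $\C(N \subset M)$ has a finite module $\Phi$ with $\|[\Phi(M)]\| = [M:N]$.
\end{itemize}
\end{theorem}

\begin{proof}
For a fixed point subfactor we write $L = P^G$. Multiplicativity of the intrinsic dimension gives
\begin{equation} \label{quotient}
d({}_N M_N) = d({}_L M_L)/d({}_L N_L) = d(B_1)/d(B_0).
\end{equation}

a) $\Rightarrow$ b) By Proposition \ref{minimal} c) the quantum group is of Kac type, and we have $[M:L] = d(B_1)$ and $[N:L] = d(B_0)$. Extremality follows from \eqref{quotient}.

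b) $\Rightarrow$ c) Let $\Phi$ be as in Lemma \ref{necessary}, put $\Lambda = [\Phi(M)]$, and let $n$ be the dimension vector of $B_0$. Using \eqref{quotient}, \eqref{dimformula} and Lemma \ref{norm} we get
$$
[M:N] = \frac{\dim(B_1)}{\dim(B_0)} = \frac{n^t \Lambda n}{n^t n} \leq \|\Lambda\| \leq [M:N].
$$
So the index is rational and equal to $\|\Lambda\|$. The latter is an algebraic integer, since $\Lambda$ is a symmetric integer matrix.

c) $\Rightarrow$ a) As $M$ generates $\C(N \subset M)$, the module $\Phi$ splits according to the connected components of the symmetric matrix $\Lambda = [\Phi(M)]$. We may therefore assume that $\Lambda$ is irreducible. Its Perron-Frobenius eigenvalue $[M:N]$ is simple and rational, so there is an eigenvector $n$ whose entries are positive integers. We apply Theorem \ref{main} with $B = \bigoplus_v M_{n_v}(\mathbb{C})$. Then
$$
\dim(B_1) = n^t \Lambda n = [M:N] \dim(B) = [M:L].
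$$
For every $H \in \Rep(G)$ we obtain from \eqref{dimineq} that
$$
\dim(H) \leq \big(\dim_l(P \cotens H) \dim_r(P \cotens H)\big)^{1/2} \leq \tfrac{1}{2} \big(\dim_l(P \cotens H) + \dim_r(P \cotens H)\big).
$$
The two outer terms are additive in $H$. They agree for the tensor powers of $B_1$, and hence for all summands of these. Since $B_1$ is self-dual and generates $\Rep(G)$, equality holds throughout for all $H$. Thus $P$ is of type $\mathrm{II}_1$ by Proposition \ref{minimal} c).
\end{proof}

\section{Stable finiteness} \label{secfinite}

The quantum groups in Theorem \ref{main} are necessarily unusual if the subfactor has finite depth and non-integer index. Recall that a ring $\Poly$ is \emph{stably finite} if an isomorphism of right modules $\Poly^k \cong \Poly^k \oplus T$ forces $T = 0$. The following lemma is a special case of results of Skryabin \cite{Skryabin}, and in our situation it has a short direct proof.

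\begin{lemma} \label{proportional}
Let $G$ act on $B = \bigoplus_v M_{n_v}(\mathbb{C})$ without nontrivial invariant central projections, and assume that $\Poly = \Poly(G)$ is stably finite. If $Y$ is a finite dimensional equivariant right $B$-module, then the vector with entries $y_v = \dim(Y e_v)$ is a multiple of $n$.
\end{lemma}

\begin{proof}
View $\Poly \otimes B$ as a left $B$-module via the action $\beta$. The map
$$
Y \otimes_B (\Poly \otimes B) \rightarrow \Poly \otimes Y, \qquad \xi \otimes x \mapsto \delta(\xi) x,
$$
is an isomorphism of right $\Poly \otimes B$-modules. Indeed, since $\Poly \otimes B = \beta(B)(\Poly \otimes 1)$, its inverse is given by $a \otimes \xi \mapsto \xi_{(0)} \otimes (S^{-1}(\xi_{(-1)}) a \otimes 1)$. Put $T_{vw} = \beta(e_v)(\Poly \otimes B e_w)$. Cutting down by $1 \otimes e_w$, for $Y$ and for $B$ itself, we obtain isomorphisms of right $\Poly$-modules
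$$
\bigoplus_v T_{vw}^{\, y_v} \cong \Poly^{y_w}, \qquad \bigoplus_v T_{vw}^{\, n_v} \cong \Poly^{n_w}.
$$
Let $W$ be the set of all $w$ for which $y_w/n_w$ is minimal. For $w \in W$ we deduce
$$
\Poly^{n_w y_w} \cong \Poly^{n_w y_w} \oplus \bigoplus_v T_{vw}^{\, n_w y_v - y_w n_v}.
$$
Hence $T_{vw} = 0$ for all $v \notin W$ and $w \in W$. If $z \in B$ is the central projection supported on the complement of $W$, this means $\beta(z) \leq 1 \otimes z$. For a faithful invariant state $\psi$, the faithful state $h \otimes \psi$ takes the same value on both projections. So $z$ is invariant, and we conclude that $z = 0$.
\end{proof}

\begin{theorem} \label{notfinite}
Assume that $P \cotens B_0 \subset P \cotens B_1$ is a fixed point subfactor of finite depth whose index is not an integer. Then $\Poly(G)$ is not stably finite.
\end{theorem}

\begin{proof}
Finite depth subfactors are extremal. By Lemma \ref{necessary} and Lemma \ref{norm}, the index is therefore the norm of the multiplicity matrix $\Lambda$ of $B_1$ over $B_0$. Since $P \cotens B_0$ is a factor, $B_0$ has no nontrivial invariant central projections. If $\Poly(G)$ were stably finite, then Lemma \ref{proportional} for $Y = B_1$ would give $\Lambda n = c n$ with $c \in \mathbb{Q}$. As the entries of $n$ are positive, this implies $c = \|\Lambda\|$. So the index would be a rational algebraic integer.
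\end{proof}

In particular such a Hopf algebra is not noetherian. This excludes finite quantum groups as well as the $q$-deformations of compact semisimple Lie groups.

\section{Examples} \label{secexamples}

We conclude by applying our criteria to several classes of subfactors.

\subsection{Finite depth subfactors}

Here the existence of a finite module is automatic.

\begin{theorem} \label{finitedepth}
Every hyperfinite subfactor $N \subset M$ of finite index and finite depth is a fixed point subfactor of a compact matrix quantum group $G$. One can choose $G$ of Kac type iff $[M:N]$ is an integer.

If $N \subset M$ is irreducible, then there is a compact matrix quantum group $G$ acting minimally on a factor $P$ such that $P^G \subset N \subset M \subset P$.
\end{theorem}

\begin{proof}
The category $\C(N \subset M)$ acts by left tensoring on the $N$-$M$-bimodules generated by ${}_N M_M$. If $V$ is the finite set of irreducible bimodules of this kind, we obtain a finite module $\Phi: \C(N \subset M) \rightarrow \Bim(\mathbb{C}^V)$. The first two assertions now follow from Theorem \ref{main}, Theorem \ref{kac} and Lemma \ref{norm}.

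Apply Theorem \ref{main} with $B_0 = \mathbb{C}^V$. Finite dimensional left $B_0$-modules correspond to our $N$-$M$-bimodules, and left modules over $B_1 = \Phi(M)$ correspond to such bimodules with a compatible left action of $M$. In other words, the inclusion graph of $B_0 \subset B_1$ is the dual principal graph. If $N \subset M$ is irreducible then ${}_N M_M$ is simple, so the trivial $M$-bimodule defines a character $\chi$ of $B_1$. The map $\id \otimes \chi: P \cotens B_1 \rightarrow P$ is a normal unital $*$-homomorphism which is the identity on $P^G$. It is injective because $M$ is a factor.
\end{proof}

For instance, the $A_4$ subfactor of index $(3 + \sqrt{5})/2$ is obtained from an action on $\mathbb{C}^2 \subset \mathbb{C} \oplus M_2(\mathbb{C})$. The Haagerup subfactor \cite{AH} and its dual are obtained from actions on the two inclusions
$$
\mathbb{C}^4 \subset \mathbb{C}^2 \oplus M_2(\mathbb{C}) \oplus M_3(\mathbb{C}), \qquad \mathbb{C}^4 \subset \mathbb{C}^3 \oplus M_2(\mathbb{C})^{\oplus 3}.
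$$
By Theorem \ref{notfinite}, the Hopf $*$-algebras which appear in these examples are not stably finite.

Since we use free products, our quantum groups are typically very large even if the index is an integer. We do not know whether this can be avoided.

\begin{question}
Is every hyperfinite subfactor of finite depth and integer index a fixed point subfactor of a finite quantum group, or at least of a coamenable one?
\end{question}

\subsection{Commuting squares}

Consider a symmetric commuting square
$$
\begin{array}{ccc}
A_{10} & \subset & A_{11} \\
\cup & & \cup \\
A_{00} & \subset & A_{01}
\end{array}
$$
of finite dimensional $C^*$-algebras, with connected inclusions and equipped with its Markov trace. Iterating the basic construction horizontally gives a hyperfinite subfactor $N \subset M$. Its index is the square of the norm of the inclusion matrix of $A_{00} \subset A_{10}$, see chapter 5 in \cite{JS}. For $A_{00} = \mathbb{C}$ the following result goes back to \cite{BanicaSquares}.

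\begin{theorem}
There is a compact matrix quantum group acting on $A_{00} \subset A_{10}$, and acting minimally on a factor $P$, such that $N \subset M$ is isomorphic to $P \cotens A_{00} \subset P \cotens A_{10}$. Moreover $N \subset M$ is a fixed point subfactor of some quantum group of Kac type iff its index is an integer.
\end{theorem}

\begin{proof}
Let $N = M_0 \subset M = M_1 \subset M_2 \subset \cdots$ be the Jones tower. It contains the Jones tower $A_0 \subset A_1 \subset A_2 \subset \cdots$ of $A_{00} \subset A_{10}$, with the same Jones projections, and $E_N(A_k) = A_0$. Ocneanu's compactness theorem gives $N' \cap M_k \subset A_k$ for all $k$, see again \cite{JS}.

The standard isomorphism $M^{\otimes_N k} \cong M_k$ restricts to $A_1^{\otimes_{A_0} k} \cong A_k$. By \cite{PP}, both $N \subset M_k \subset M_{2k}$ and $A_0 \subset A_k \subset A_{2k}$ are basic constructions, implemented by the same projection $f$. Hence the $N$-bimodule endomorphisms of $M_k$ are given by $N' \cap M_{2k}$, which is contained in the linear span of $A_k f A_k$. It follows that they preserve $A_k$. The isometries $M^{\otimes_N k} \rightarrow M^{\otimes_N (k+1)}$ given by $x \mapsto x \otimes 1$, and their adjoints, respect the tensor powers of $A_1$ as well. Therefore every bimodule map $M^{\otimes_N k} \rightarrow M^{\otimes_N l}$ restricts to a map $A_1^{\otimes_{A_0} k} \rightarrow A_1^{\otimes_{A_0} l}$.

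Restriction thus defines a finite module $\Phi: \C(N \subset M) \rightarrow \Bim(A_0)$ such that $\Phi(M) = A_1$ as algebras. We have $\|[\Phi(M)]\| = [M:N]$, so $N \subset M$ is extremal by Lemma \ref{norm}. It remains to apply Theorem \ref{main} and Theorem \ref{kac}.
\end{proof}

The construction of $\Phi$ in this proof is a categorical form of the embedding of the standard invariant into a graph planar algebra, compare \cite{BC}.

\subsection{Graph planar algebras}

Let $B_0 \subset B_1$ be a connected inclusion of finite dimensional $C^*$-algebras with its Markov trace, and let $B_k \cong B_1^{\otimes_{B_0} k}$ be its Jones tower. The planar algebra of the inclusion graph \cite{JonesGraph} has the box spaces $B_0' \cap B_k$, see \cite{JP}. An action of $G$ on $B_1$ which preserves $B_0$ turns each $B_k$ into a comodule. The next result is due to Banica \cite{BanicaGraphs} and Tarrago-Wahl \cite{TW} if $B_0 = \mathbb{C}$.

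\begin{theorem}
For every subfactor planar subalgebra $\mathcal{P}$ of this graph planar algebra, there is a compact matrix quantum group $G$ acting on $B_0 \subset B_1$ such that $\mathcal{P}_k$ is the space of $G$-invariant elements of $B_0' \cap B_k$ for all $k$.
\end{theorem}

\begin{proof}
The even part of the projection category of $\mathcal{P}$ is a rigid $C^*$-tensor category $\C$ with simple unit, generated by a Q-system $Q$. The embedding of $\mathcal{P}$ induces a unitary tensor functor $\Phi: \C \rightarrow \Bim(B_0)$ with $\Phi(Q) = B_1$, see \cite{GMPPS}. This functor maps $\Hom(1, Q^{\otimes k})$ onto $\mathcal{P}_k \subset B_0' \cap B_k = \Hom_{B_0 \text{-} B_0}(B_0, B_k)$. Let $G$ be given by Theorem \ref{envelope}. The lift of $Q$ is an action of $G$ on $B_1$ which extends the action on $B_0$. By full faithfulness, the equivariant bimodule maps $B_0 \rightarrow B_k$ are exactly the elements of $\mathcal{P}_k$.
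\end{proof}

\subsection{Diagonal subfactors}

Finite depth cannot be weakened to amenability in Theorem \ref{finitedepth}. Choose a class $\omega \in H^3(\mathbb{Z}^3, \mathbb{T}) \cong \mathbb{T}$ of infinite order. By \cite{JonesInvariant} there is an injective homomorphism $\mathbb{Z}^3 \rightarrow \mathrm{Out}(R)$ with obstruction $\omega$. Let $\theta_1, \theta_2, \theta_3$ be automorphisms representing the standard generators, and put
$$
N = \{\diag(x, \theta_1(x), \theta_2(x), \theta_3(x)) \mid x \in R \} \subset M = M_4(R).
$$
This subfactor is extremal of index $16$, and it is amenable because $\mathbb{Z}^3$ is.

\begin{prop}
The inclusion $N \subset M$ is not a fixed point subfactor.
\end{prop}

\begin{proof}
The category $\C(N \subset M)$ consists of $\mathbb{Z}^3$-graded Hilbert spaces with associator $\omega^{\pm 1}$. Assume that $\Phi$ is a finite module. The multiplicity matrices of invertible objects are permutation matrices, so $\mathbb{Z}^3$ acts on the finite set $V$. Let $\Gamma$ be the stabiliser of $v \in V$. Then $X \mapsto e_v \Phi(X) e_v$ is a fibre functor on the subcategory corresponding to $\Gamma$. Hence $\omega$ restricts trivially to $\Gamma$. Applying the transfer map we see that $\omega$ is annihilated by $[\mathbb{Z}^3 : \Gamma]$, which is a contradiction.
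\end{proof}

\subsection{Other factors}

Hyperfiniteness entered the proof of Theorem \ref{main} only through the construction of $L \subset N$. Some assumption of this kind is needed.

\begin{prop}
There is an inclusion of $\mathrm{II}_1$ factors of finite index and finite depth which is not a fixed point subfactor.
\end{prop}

\begin{proof}
According to \cite{FR}, every unitary fusion category is equivalent to $\Bim(N)$ for some $\mathrm{II}_1$ factor $N$. We take the even part of the $A_4$ subfactor, and let $N \subset M$ be the corresponding extension of index $(3 + \sqrt{5})/2$. Suppose that it is a fixed point subfactor. Then $L = P^G$ has finite index in $N$. Every irreducible $X \in \Bim(L)$ is contained in the restriction of $N \otimes_L X \otimes_L N$, and hence in the restriction of one of the two irreducible $N$-bimodules. So $\Bim(L)$ has only finitely many simple objects. By Proposition \ref{minimal} the algebra $\Poly(G)$ is then finite dimensional, which contradicts Theorem \ref{notfinite}.
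\end{proof}

\begin{thebibliography}{99}

\bibitem{AH}
{\sc Asaeda, M., and Haagerup, U.}
Exotic subfactors of finite depth with Jones indices $(5+\sqrt{13})/2$ and $(5+\sqrt{17})/2$.
{\em Comm. Math. Phys. 202\/} (1999), 1--63.

\bibitem{BanicaRep}
{\sc Banica, T.}
Representations of compact quantum groups and subfactors.
{\em J. Reine Angew. Math. 509\/} (1999), 167--198.

\bibitem{BanicaSquares}
{\sc Banica, T.}
Compact Kac algebras and commuting squares.
{\em J. Funct. Anal. 176\/} (2000), 80--99.

\bibitem{BanicaKac}
{\sc Banica, T.}
Subfactors associated to compact Kac algebras.
{\em Integral Equations Operator Theory 39\/} (2001), 1--14.

\bibitem{BanicaFC}
{\sc Banica, T.}
Quantum groups and Fuss-Catalan algebras.
{\em Comm. Math. Phys. 226\/} (2002), 221--232.

\bibitem{BanicaGraphs}
{\sc Banica, T.}
Quantum automorphism groups of homogeneous graphs.
{\em J. Funct. Anal. 224\/} (2005), 243--280.

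\bibitem{BanicaFixed}
{\sc Banica, T.}
The planar algebra of a fixed point subfactor.
{\em Ann. Math. Blaise Pascal 25\/} (2018), 247--264.

\bibitem{BC}
{\sc Bisch, D., and C\'aceres, J.}
New hyperfinite subfactors with infinite depth.
Preprint.

\bibitem{BJ}
{\sc Bisch, D., and Jones, V. F. R.}
Algebras associated to intermediate subfactors.
{\em Invent. Math. 128\/} (1997), 89--157.

\bibitem{BEHY}
{\sc Brannan, M., Elzinga, F., Harris, S. J., and Yamashita, M.}
Crossed product equivalence of quantum automorphism groups of finite dimensional $C^*$-algebras.
{\em Int. Math. Res. Not.\/} (2023).

\bibitem{CHJP}
{\sc Chen, Q., Hern\'andez Palomares, R., Jones, C., and Penneys, D.}
Q-system completion for $C^*$ 2-categories.
{\em J. Funct. Anal. 283\/} (2022), 109524.

\bibitem{DY}
{\sc De Commer, K., and Yamashita, M.}
Tannaka-Kre\u{\i}n duality for compact quantum homogeneous spaces. I. General theory.
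{\em Theory Appl. Categ. 28\/} (2013), 1099--1138.

\bibitem{FR}
{\sc Falgui\`eres, S., and Raum, S.}
Tensor $C^*$-categories arising as bimodule categories of $\mathrm{II}_1$ factors.
{\em Adv. Math. 237\/} (2013), 331--359.

\bibitem{GJR}
{\sc Ghosh, S. K., Jones, C., and Reddy, B. M.}
Annular representations of free product categories.
{\em J. Noncommut. Geom. 13\/} (2019).

\bibitem{GMPPS}
{\sc Grossman, P., Morrison, S., Penneys, D., Peters, E., and Snyder, N.}
The Extended Haagerup fusion categories.
{\em Ann. Sci. \'Ec. Norm. Sup\'er. (4) 56\/} (2023), 589--664.

\bibitem{ILP}
{\sc Izumi, M., Longo, R., and Popa, S.}
A Galois correspondence for compact groups of automorphisms of von Neumann algebras with a generalization to Kac algebras.
{\em J. Funct. Anal. 155\/} (1998), 25--63.

\bibitem{JonesInvariant}
{\sc Jones, V. F. R.}
An invariant for group actions.
In {\em Alg\`ebres d'op\'erateurs}, vol.~725 of {\em Lecture Notes in Math.} Springer, Berlin, 1979, pp.~237--253.

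\bibitem{JonesGraph}
{\sc Jones, V. F. R.}
The planar algebra of a bipartite graph.
In {\em Knots in Hellas '98}. World Scientific, River Edge, 2000, pp.~94--117.

\bibitem{JP}
{\sc Jones, V. F. R., and Penneys, D.}
The embedding theorem for finite depth subfactor planar algebras.
{\em Quantum Topol. 2\/} (2011), 301--337.

\bibitem{JS}
{\sc Jones, V. F. R., and Sunder, V. S.}
{\em Introduction to subfactors}, vol.~234 of {\em London Math. Soc. Lecture Note Series}.
Cambridge University Press, Cambridge, 1997.

\bibitem{LR}
{\sc Longo, R., and Roberts, J. E.}
A theory of dimension.
{\em $K$-Theory 11\/} (1997), 103--159.

\bibitem{Neshveyev}
{\sc Neshveyev, S.}
Duality theory for nonergodic actions.
{\em M\"unster J. Math. 7\/} (2014), 413--437.

\bibitem{NT}
{\sc Neshveyev, S., and Tuset, L.}
{\em Compact quantum groups and their representation categories}, vol.~20 of {\em Cours Sp\'ecialis\'es}.
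Soci\'et\'e Math\'ematique de France, Paris, 2013.

\bibitem{NY}
{\sc Neshveyev, S., and Yamashita, M.}
Categorically Morita equivalent compact quantum groups.
{\em Doc. Math. 23\/} (2018), 2165--2216.

\bibitem{NV}
{\sc Nikshych, D., and Vainerman, L.}
A Galois correspondence for $\mathrm{II}_1$ factors and quantum groupoids.
{\em J. Funct. Anal. 178\/} (2000), 113--142.

\bibitem{PP}
{\sc Pimsner, M., and Popa, S.}
Iterating the basic construction.
{\em Trans. Amer. Math. Soc. 310\/} (1988), 127--133.

\bibitem{Skryabin}
{\sc Skryabin, S.}
Projectivity and freeness over comodule algebras.
{\em Trans. Amer. Math. Soc. 359\/} (2007), 2597--2623.

\bibitem{TW}
{\sc Tarrago, P., and Wahl, J.}
Free wreath product quantum groups and standard invariants of subfactors.
{\em Adv. Math. 331\/} (2018), 1--57.

\bibitem{Vaes}
{\sc Vaes, S.}
Factors of type $\mathrm{II}_1$ without non-trivial finite index subfactors.
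{\em Trans. Amer. Math. Soc. 361\/} (2009), 2587--2606.

\bibitem{Wassermann}
{\sc Wassermann, A.}
Coactions and Yang-Baxter equations for ergodic actions and subfactors.
In {\em Operator algebras and applications, Vol.~2}, vol.~136 of {\em London Math. Soc. Lecture Note Series}. Cambridge University Press, Cambridge, 1988, pp.~203--236.

\bibitem{Woronowicz}
{\sc Woronowicz, S. L.}
Tannaka-Kre\u{\i}n duality for compact matrix pseudogroups. Twisted $SU(N)$ groups.
{\em Invent. Math. 93\/} (1988), 35--76.

\end{thebibliography}

\end{document}
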